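\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Rates}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lloc}{L^p_{\mathrm{loc}}}
\newcommand{\wto}{\rightharpoonup}

\title{Dynamic Prediction Equilibria as Limits of Periodic Rerouting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider traffic in Vickrey's queuing model, with agents who choose a new route at every node according to predicted queue lengths. Graf, Harks, Kollias and Markl proved that a \emph{dynamic prediction equilibrium (DPE)} exists whenever the predictors are causal, $p$-continuous and respect FIFO. Earlier proofs rest on an infinite-dimensional variational inequality or fixed point theorem. We give a short proof of the full theorem that needs neither. If routes are updated only every $\delta$ time units, a flow can be written down directly. As $\delta$ tends to zero, a subsequence of these flows converges weakly, and its limit is an exact equilibrium.
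\end{abstract}

\tableofcontents

\section{Introduction}

Drivers who follow a navigation device react to forecasts of congestion, and their reactions change the traffic from which the next forecast is made. Graf, Harks, Kollias and Markl~\cite{GHKM} modelled this feedback within the deterministic queuing model of Vickrey~\cite{Vickrey}. Each commodity has a predictor for the queue lengths. A flow is a \emph{dynamic prediction equilibrium (DPE)} if agents only ever enter edges that begin a currently predicted shortest path to their sink.

Their main theorem states that a DPE exists under three conditions on the predictors: they use only the past of the flow, they depend continuously on it, and they never predict that entering an edge later lets an agent leave it earlier. This covers instantaneous dynamic equilibria~\cite{GHS} as well as a broad class of machine-learned predictors.

Since routes and predictions depend on each other, it is natural to look for an equilibrium as a fixed point. For predictors that use only the past, however, an arbitrarily small lag in the route choice removes the circularity. It then remains to let the lag tend to zero.

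\subsection{Our Contribution}

\paragraph{Existence of Equilibria.}
We prove the existence theorem of~\cite{GHKM} (Theorem~15 there, Theorem~\ref{thm:main} below) with the same assumptions and the same conclusion. The proof has two steps.
\begin{enumerate}
\item Update routes at the times $0,\delta,2\delta,\dots$, and between updates send all flow of a commodity at a node into a single edge. This defines a feasible flow by recursion (Lemma~\ref{lem:construction}).
\item Let $\delta\to0$ and take a weak limit. At almost every time, an edge used by the limit is used by infinitely many of the approximating flows. By continuity it begins a predicted shortest path in the limit as well (Lemma~\ref{lem:limit}).
\end{enumerate}
From functional analysis we need only that bounded sequences in $L^p$ have weakly convergent subsequences. From the literature on flows we need only the standard description of a single queue, recalled in Section~\ref{sec:model}.

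\paragraph{Comparison to Earlier Proofs.}
The proof in~\cite{GHKM} extends a partial equilibrium over one time window after another. On each window it introduces a convex set of extensions and a delay operator, and shows by a chain of uniform estimates that this operator is weak-strong continuous. It then applies Br\'ezis' theorem on variational inequalities~\cite{Brezis68} and builds a measurable comparison flow to show that the solution is an equilibrium.

Our argument needs no extension lemma for equilibria, no comparison flow, and no theorem that depends on Brouwer's. The uniform estimates are replaced by the convergence of sequences of real numbers, because we check the equilibrium condition at one time at a time. As a by-product, every sequence of flows with vanishing rerouting interval accumulates at an exact DPE.

\subsection{Related Work}

Cominetti, Correa and Larr\'e~\cite{CCL} analysed the queue dynamics of the Vickrey model. They used Br\'ezis' theorem to obtain equilibria under full information for inflow rates in $L^p$. Graf, Harks and Sering~\cite{GHS} combined that theorem with an extension argument to obtain instantaneous dynamic equilibria, and~\cite{GHKM} follows this approach.

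A second proof of the existence of DPE comes from the framework of Graf, Harks and Markl~\cite{GHM}. It applies the Kakutani--Fan--Glicksberg theorem in the weak topology and reaches the infinite time horizon by Zorn's lemma. That framework also covers other edge dynamics and non-causal route choice, which we do not treat.

The approximating flows we use are the \emph{$\delta$-routed DPE} of~\cite[Section~5]{GHKM}. There they serve to compute approximate equilibria for Lipschitz predictors, and they play no part in the existence proof. The continuity of queues under weak convergence of inflow rates goes back to~\cite[Section~5]{CCL}.

The method itself is classical. It is the Euler polygon proof of Peano's existence theorem, in the spirit of Tonelli's delayed approximations for Volterra equations~\cite{Tonelli} and of the existence theory for upper semicontinuous differential inclusions~\cite[Chapter~2]{AC}. In traffic models with full information, limits of approximate equilibria appear in the work of Bressan and Han~\cite{BH} and of Olver, Sering and Vargas Koch~\cite{OSV}. Our contribution is to show that this method proves the existence theorem for DPE in full.

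\section{The Flow Model}\label{sec:model}

We work in the model of~\cite{GHKM}. Let $G=(V,E)$ be a finite directed graph in which each edge $e$ has a capacity $\nu_e>0$ and a transit time $\tau_e>0$, and put $\tau_{\min}\coloneqq\min_e\tau_e$. The sets of edges leaving and entering a node $v$ are $\delta_v^+$ and $\delta_v^-$. Let $\Rates$ be the set of non-negative, locally integrable functions on $\R$ that vanish on $(-\infty,0)$. Equations and inequalities between such rates are meant almost everywhere (see Remark~\ref{rem:null}).

Each commodity $i$ from a finite set $I$ has a source $s_i$, a sink $t_i\ne s_i$ reachable from $s_i$, and a network inflow rate $u_i\in\Rates$. The nodes and edges that occur on some $s_i$-$t_i$-path form the sets $V_i$ and $E_i$. Paths may repeat nodes unless they are called simple.

A \emph{flow over time} $f=(f^+,f^-)$ consists of inflow rates $f^+_{i,e}\in\Rates$ and outflow rates $f^-_{i,e}\in\Rates$. We write $F^\pm_{i,e}(\theta)\coloneqq\int_0^\theta f^\pm_{i,e}$, and omitting the index $i$ means summing over all commodities. The \emph{queue length} and the \emph{exit time} of an edge $e$ are
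\[
q_e(\theta)\coloneqq F_e^+(\theta)-F_e^-(\theta+\tau_e),
\qquad
T_e(\theta)\coloneqq\theta+\tau_e+\frac{q_e(\theta)}{\nu_e}.
\]
The flow is \emph{deterministic} if queues operate at capacity and serve the commodities in order of arrival:
\begin{align}
f_e^-(\theta)&=
\begin{cases}
\nu_e,&\text{if }q_e(\theta-\tau_e)>0,\\
\min\{f_e^+(\theta-\tau_e),\nu_e\},&\text{otherwise,}
\end{cases}\label{eq:capacity}\\
f_{i,e}^-(\theta)&=f_e^-(\theta)\cdot\rho_{i,e}(\vartheta_e(\theta)).\label{eq:fifo}
\end{align}
Here $\vartheta_e(\theta)\coloneqq\min\{\xi\mid T_e(\xi)=\theta\}$, and $\rho_{i,e}\coloneqq f^+_{i,e}/f^+_e$ with $0/0\coloneqq0$. A deterministic flow is \emph{feasible} if the \emph{node inflow rates} $b_{i,v}\coloneqq\one_{v=s_i}u_i+\sum_{e\in\delta_v^-}f^-_{i,e}$ satisfy
\begin{equation}\label{eq:conservation}
\sum_{e\in\delta_v^+}f^+_{i,e}=b_{i,v}\quad\text{for }v\ne t_i,
\qquad
\sum_{e\in\delta_{t_i}^+}f^+_{i,e}\le b_{i,t_i}.
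\end{equation}

We use the following facts about a single queue from~\cite[Sections~2.2 and~2.3]{CCL}. For any $f_e^+\in\Rates$, equation~\eqref{eq:capacity} has a unique solution $f_e^-$. The queue is empty up to time $0$, and
\begin{equation}\label{eq:queue}
q_e(\theta)=\max_{0\le\xi\le\theta}\bigl(F_e^+(\theta)-F_e^+(\xi)-\nu_e(\theta-\xi)\bigr)\qquad\text{for }\theta\ge0.
\end{equation}
Moreover, $T_e$ is continuous and non-decreasing, and $F_e^-\circ T_e=F_e^+$. Note that $T_e$ maps $\R$ onto $\R$, since $T_e(\theta)\ge\theta+\tau_e$ with equality for $\theta\le0$. The version for several commodities is also standard; we derive it for completeness.

\begin{proposition}\label{prop:loading}
Every $f^+\in\Rates^{I\times E}$ is the vector of inflow rates of a unique deterministic flow. This flow satisfies $f^-_{i,e}\le\nu_e$ and
\begin{equation}\label{eq:cumulative}
F^-_{i,e}(T_e(\xi))=F^+_{i,e}(\xi)\qquad\text{for all }\xi\in\R.
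\end{equation}
Its inflow rates up to any time $H$ determine its outflow rates up to time $H+\tau_{\min}$.
\end{proposition}

\begin{proof}
Equations~\eqref{eq:capacity} and~\eqref{eq:fifo} leave no choice for $f_e^-$ and $f^-_{i,e}$, and they give $f^-_{i,e}\le\nu_e$. We have $\vartheta_e(\theta)\le\xi$ if and only if $\theta\le T_e(\xi)$. So $F_e^-\circ T_e=F_e^+$ says that $\vartheta_e$ carries the measure with density $f_e^-$ to the measure with density $f_e^+$. Integrating $\one_{(-\infty,\xi]}\rho_{i,e}$ against the latter gives~\eqref{eq:cumulative}.

As $T_e$ is onto, \eqref{eq:cumulative} shows that the rates $f^-_{i,e}$ do add up to $f_e^-$, and that they are unaffected by changing $f^+$ on a null set. Finally, by~\eqref{eq:queue} and~\eqref{eq:cumulative}, the inflow up to time $H$ determines $F^-_{i,e}$ up to time $T_e(H)\ge H+\tau_{\min}$.
\end{proof}

\section{Dynamic Prediction Equilibria}

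A \emph{predictor} $\hat q_{i,e}$ assigns a number $\hat q_{i,e}(\theta,\bar\theta,f)\ge0$ to any two times $\theta,\bar\theta\in\R$ and any flow $f$. It is the queue length that commodity $i$, at time $\bar\theta$, expects to find on edge $e$ at time $\theta$. The predicted exit time is
\[
\hat T_{i,e}(\theta,\bar\theta,f)\coloneqq\theta+\tau_e+\frac{\hat q_{i,e}(\theta,\bar\theta,f)}{\nu_e}.
\]

\begin{definition}
A predictor $\hat q_{i,e}$ is \emph{causal} if $\hat q_{i,e}(\cdot,\bar\theta,f)=\hat q_{i,e}(\cdot,\bar\theta,f')$ whenever the deterministic flows $f$ and $f'$ agree almost everywhere up to time $\bar\theta$. It \emph{respects FIFO} if $\hat T_{i,e}(\cdot,\bar\theta,f)$ is non-decreasing for every $\bar\theta$ and every deterministic flow $f$.
\end{definition}

By Proposition~\ref{prop:loading}, a causal prediction made at time $\bar\theta$ depends only on the inflow rates before $\bar\theta$.

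The predicted arrival time along a path is obtained by composing the maps $\hat T_{i,e}(\cdot,\bar\theta,f)$ of its edges in order. For $v\in V_i$, let $\hat\ell_{i,v}(\theta,\bar\theta,f)$ be the least predicted arrival time over the finitely many simple $v$-$t_i$-paths, starting at time $\theta$. An edge $e=vw\in E_i$ is \emph{active} for commodity $i$ at time $\theta$ if
\begin{equation}\label{eq:active}
\hat\ell_{i,w}\bigl(\hat T_{i,e}(\theta,\theta,f),\theta,f\bigr)=\hat\ell_{i,v}(\theta,\theta,f).
\end{equation}
We write $\hat E_i(\theta,f)$ for the set of these edges; in~\cite{GHKM} it is denoted by $\hat E_i(\theta,\theta,f)$.

\begin{definition}
A feasible flow $f$ is a \emph{dynamic prediction flow} with respect to $\hat q=(\hat q_{i,e})_{i,e}$, and $(\hat q,f)$ is a \emph{dynamic prediction equilibrium}, if for all $i\in I$, $e\in E$ and almost all $\theta\ge0$,
\begin{equation}\label{eq:dpe}
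f^+_{i,e}(\theta)>0\implies e\in\hat E_i(\theta,f).
\end{equation}
\end{definition}

The FIFO assumption enters only through the following familiar observation.

\begin{lemma}\label{lem:active}
If the predictors respect FIFO, then for every deterministic flow $f$ and every time $\theta$, each node $v\in V_i\setminus\{t_i\}$ has an outgoing edge in $\hat E_i(\theta,f)$.
\end{lemma}

\begin{proof}
Let $e=vw$ be the first edge of a simple path attaining $\hat\ell_{i,v}(\theta,\theta,f)$. Then $e\in E_i$, and the rest of the path shows ``$\le$'' in~\eqref{eq:active}. The left side of~\eqref{eq:active} is the predicted arrival time along some $v$-$t_i$-path started at time $\theta$. Deleting a cycle from this path cannot delay the arrival, because cycles take positive time and all predicted exit times are non-decreasing. This shows ``$\ge$''.
\end{proof}

\section{Existence of Dynamic Prediction Equilibria}

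We first prove the existence theorem and then comment on its statement and assumptions.

\subsection{Existence of DPE Using Periodic Route Updates}

Fix $1<p<\infty$. We use the textbook fact that every bounded sequence in $L^p([0,M])^d$ has a weakly convergent subsequence~\cite[Theorems~3.18 and~4.10]{Brezis11}. For deterministic flows we write $f^n\wto f$ if the inflow rates $f^{n,+}$ converge weakly to $f^+$ in $L^p([0,M])^{I\times E}$ for every $M>0$. In that case
\begin{equation}\label{eq:weak}
\int_Z f^{n,+}_{i,e}\longrightarrow\int_Z f^+_{i,e}\qquad\text{for every bounded measurable set }Z\subseteq\R.
\end{equation}
The next two definitions are taken from~\cite{GHKM}.

\begin{definition}
A predictor $\hat q_{i,e}$ is \emph{$p$-continuous} if it has the following two properties.
\begin{enumerate}[label=(\alph*)]
\item The function $\hat q_{i,e}(\cdot,\cdot,f)$ is continuous for every deterministic flow $f$ with inflow rates in $\Lloc$.
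\item Let $M>0$, let $D$ be a compact interval, and let $f^n\wto f$ be deterministic flows whose inflow rates vanish outside $[0,M]$. Then $\hat q_{i,e}(\cdot,\cdot,f^n)\to\hat q_{i,e}(\cdot,\cdot,f)$ uniformly on $[0,M]\times D$.
\end{enumerate}
\end{definition}

\begin{definition}
For $\delta>0$ put $\lfloor\theta\rfloor_\delta\coloneqq\delta\lfloor\theta/\delta\rfloor$. A feasible flow $f$ is \emph{$\delta$-routed} if for all $i\in I$, $e\in E$ and almost all $\theta\ge0$,
\begin{equation}\label{eq:routed}
f^+_{i,e}(\theta)>0\implies e\in\hat E_i(\lfloor\theta\rfloor_\delta,f).
\end{equation}
\end{definition}

Such flows can be constructed without any continuity assumption.

\begin{lemma}\label{lem:construction}
If the predictors are causal and respect FIFO, then a $\delta$-routed flow exists for every $\delta\in(0,\tau_{\min}]$.
\end{lemma}

\begin{proof}
We define the inflow rates on $[a,a+\delta)$ for $a=0,\delta,2\delta,\dots$ in turn. However they are continued, the rates before time $a$ determine the node inflow rates $b_{i,v}$ up to time $a+\delta$, by Proposition~\ref{prop:loading}. They also determine the sets $\hat E_i(a,f)$, by causality. For each $i$ and each $v\in V_i\setminus\{t_i\}$, use Lemma~\ref{lem:active} to choose one edge $e\in\delta_v^+\cap\hat E_i(a,f)$, and set $f^+_{i,e}\coloneqq b_{i,v}$ on $[a,a+\delta)$. Set all other inflow rates on this interval to zero.

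The resulting deterministic flow satisfies~\eqref{eq:routed}, and it satisfies~\eqref{eq:conservation} at the nodes of $V_i$. Commodity $i$ enters no edge outside $E_i$, so by~\eqref{eq:cumulative} it leaves none. Hence both sides of~\eqref{eq:conservation} vanish at all other nodes.
\end{proof}

We now remove the lag.

\begin{lemma}\label{lem:limit}
Let all $u_i$ lie in $\Lloc$, and let the predictors be causal and $p$-continuous. If $f^n$ is a $\delta_n$-routed flow for each $n\in\N$ and $\delta_n\to0$, then along a subsequence $f^n\wto f$ for a dynamic prediction flow $f$.
\end{lemma}

The capacities bound all rates, so a weak limit exists. To see that it is an equilibrium, we need to know that outflows and active edges are compatible with such limits.

\begin{lemma}\label{lem:continuity}
Let $f^n\wto f$ be deterministic flows.
\begin{enumerate}[label=(\roman*)]
\item\label{it:outflow} We have $F^{n,\pm}_{i,e}\to F^\pm_{i,e}$ pointwise for all $i\in I$ and $e\in E$.
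\item\label{it:closed} Let the predictors be causal and $p$-continuous, and let $0\le\theta_n\to\theta$. If $e\in\hat E_i(\theta_n,f^n)$ for all $n$, then $e\in\hat E_i(\theta,f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:outflow}. The cumulative inflows converge pointwise by~\eqref{eq:weak}. They are monotone and their limit is continuous, so they converge locally uniformly. By~\eqref{eq:queue}, the exit times $T_e^n$ of $f^n$ therefore converge pointwise to $T_e$. Given $\theta$, choose $\xi$ with $T_e(\xi)=\theta$. Since $F^{n,-}_{i,e}$ is $\nu_e$-Lipschitz, \eqref{eq:cumulative} gives
\[
\bigl|F^{n,-}_{i,e}(\theta)-F^{n,+}_{i,e}(\xi)\bigr|\le\nu_e\,\bigl|T_e(\xi)-T_e^n(\xi)\bigr|\longrightarrow0.
\]
Hence $F^{n,-}_{i,e}(\theta)\to F^+_{i,e}(\xi)=F^-_{i,e}(\theta)$.

\ref{it:closed}. Consider any edge $e'$ and any sequence $0\le x_n\to x$, and choose $M$ larger than all $x_n$ and $\theta_n$. By causality, cutting off the inflow rates after time $M$ changes no prediction made up to time $M$. So by $p$-continuity, $\hat q_{i,e'}(\cdot,\cdot,f^n)$ converges uniformly on $[0,M]^2$ to the continuous function $\hat q_{i,e'}(\cdot,\cdot,f)$. Thus
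\[
0\le\hat T_{i,e'}(x_n,\theta_n,f^n)\longrightarrow\hat T_{i,e'}(x,\theta,f).
\]
This is again a convergent sequence of non-negative times, so we can repeat the argument edge by edge along any path. Each side of~\eqref{eq:active} is a minimum of arrival times along finitely many paths. Hence that equation passes from $(\theta_n,f^n)$ to $(\theta,f)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
By~\eqref{eq:conservation} and Proposition~\ref{prop:loading} we have
\begin{equation}\label{eq:bound}
0\le f^{n,+}_{i,e}\le u_i+\sum_{e'\in E}\nu_{e'}.
\end{equation}
So the inflow rates are bounded in $L^p([0,M])^{I\times E}$ for $M=1,2,\dots$, and a diagonal subsequence converges weakly in each of these spaces. We keep the name $f^n$ for this subsequence. The limits are non-negative and fit together to some $f^+\in\Rates^{I\times E}$. If $f$ is the deterministic flow with these inflow rates, then $f^n\wto f$.

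\emph{Feasibility.} Integrate~\eqref{eq:conservation} for $f^n$ over a bounded interval and apply Lemma~\ref{lem:continuity}\ref{it:outflow}. This shows that $f$ satisfies~\eqref{eq:conservation} integrated over every bounded interval, and therefore almost everywhere.

\emph{Equilibrium.} Fix $i$ and $e$. For $m\in\N$ let
\[
Z_m\coloneqq\bigl\{\theta\in[0,m]\bigm| f^{n,+}_{i,e}(\theta)=0\text{ for all }n\ge m\bigr\}.
\]
By~\eqref{eq:weak} we have $\int_{Z_m}f^+_{i,e}=0$. Hence almost every $\theta\ge0$ with $f^+_{i,e}(\theta)>0$ lies in no $Z_m$, which means that $f^{n,+}_{i,e}(\theta)>0$ for infinitely many $n$. After discarding the null set on which some $f^n$ violates~\eqref{eq:routed}, we get $e\in\hat E_i(\lfloor\theta\rfloor_{\delta_n},f^n)$ for these $n$. Since $\lfloor\theta\rfloor_{\delta_n}\to\theta$, Lemma~\ref{lem:continuity}\ref{it:closed} applied along these $n$ gives $e\in\hat E_i(\theta,f)$.
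\end{proof}

The existence theorem follows at once.

\begin{theorem}[Graf, Harks, Kollias and Markl~\cite{GHKM}]\label{thm:main}
Let $1<p<\infty$, and consider a network with finitely many commodities whose network inflow rates lie in $\Lloc$. If all predictors $\hat q_{i,e}$ are causal, are $p$-continuous and respect FIFO, then a dynamic prediction flow with respect to $\hat q$ exists.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:construction} gives a $(\tau_{\min}/n)$-routed flow for every $n\ge1$. Apply Lemma~\ref{lem:limit} to this sequence.
\end{proof}

\subsection{Remarks on the Statement}

\begin{remark}[Null sets]\label{rem:null}
The definitions in~\cite{GHKM} are phrased for all times, while the proof there establishes them almost everywhere. For~\eqref{eq:capacity} and~\eqref{eq:fifo} this reading is necessary. On a single edge with $\nu_e=\tau_e=1$ and inflow rate $2\cdot\one_{[0,1)\cup(1,2]}$, the first would demand $f_e^-(3)=1$ and the second $f_e^-(3)=0$.

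Conditions~\eqref{eq:conservation} and~\eqref{eq:dpe}, however, can be made to hold at every $\theta\ge0$. Choose the representative $f^-_{i,e}\equiv0$ for $e\notin E_i$. At each exceptional time $\theta$, send $b_{i,v}(\theta)$ into one active edge for every $v\in V_i\setminus\{t_i\}$, and set the other inflow rates to zero. This changes the flow only on a null set, so it stays deterministic and, by causality, keeps its predictions.
\end{remark}

\begin{remark}[The case $p=1$]
We used $p>1$ only to extract a weakly convergent subsequence. By~\eqref{eq:bound} the inflow rates are dominated by a single locally integrable function, so for $p=1$ the Dunford--Pettis theorem provides such a subsequence. Hence Theorem~\ref{thm:main} also holds for $p=1$, with $1$-continuity defined in the same way.
\end{remark}

\section{List of Notations}

\begin{center}
\begin{tabular}{lp{10.5cm}}
\textbf{Symbol}&\textbf{Description}\\\hline
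$\nu_e$, $\tau_e$, $\tau_{\min}$&capacity and transit time of $e$; least transit time\\
$V_i$, $E_i$&nodes and edges on $s_i$-$t_i$-paths\\
$u_i$, $b_{i,v}$&inflow rates of commodity $i$ into the network and into node $v$\\
$f^\pm_{i,e}$, $F^\pm_{i,e}$&edge inflow and outflow rates, and their integrals\\
$q_e$, $T_e$&queue length and exit time of $e$\\
$\hat q_{i,e}$, $\hat T_{i,e}$, $\hat\ell_{i,v}$&predicted queue length, exit time and earliest arrival at $t_i$\\
$\hat E_i(\theta,f)$&edges that are active for commodity $i$ at time $\theta$\\
$\lfloor\theta\rfloor_\delta$&largest multiple of $\delta$ not exceeding $\theta$\\
$f^n\wto f$&weak convergence of the inflow rates in every $L^p([0,M])^{I\times E}$
\end{tabular}
\end{center}

\end{document}
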